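\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fK}{\mathfrak K}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fh}{\mathfrak h}\newcommand{\fz}{\mathfrak z}
\newcommand{\cK}{\mathcal K}\newcommand{\cH}{\mathcal H}\newcommand{\cV}{\mathcal V}
\newcommand{\half}{\tfrac12}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ind}{Ind}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{ET}{Existence Theorem}
\newtheorem*{CT}{Classification Theorem}
\theoremstyle{definition}
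\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Positive energy representations of gauge groups\\ for flows with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cK\to M$ be a bundle of compact simple Lie groups over a compact manifold with a flow. Janssens and Neeb classified the projective positive energy representations of the gauge group $\Gamma(M,\cK)_0$ when the flow has no fixed points. We treat isolated fixed points of finite order, degenerate or not.

We determine exactly which central extensions occur. In particular, a family of orbits with integer central charges occurs if and only if the charges balance at each fixed point and the total action is finite. We reduce the classification of the representations to that for one-dimensional base manifolds and for finite dimensional Lie groups, and we solve the problem of extending a representation across the fixed points. For a generic flow we list all irreducible positive energy representations.
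\end{abstract}

\section{Introduction}

A flow on a compact manifold $M$, lifted to a bundle $\cK\to M$ of $1$-connected compact simple Lie groups, acts on the gauge group $\Gamma(M,\cK)$. A projective unitary representation has \emph{positive energy} if this action is implemented by a Hamiltonian that is bounded below. For the rotation of a circle one obtains the lowest weight representations of loop groups \cite{PS86}.

Janssens and Neeb proposed a programme for general $M$ \cite{JN17}: compute the cocycles, decide which are compatible with positive energy, and classify the representations. They completed it for flows without fixed points \cite{JN24}, where every representation lives on finitely many periodic orbits.

Fixed points, however, are forced whenever $M$ has nonzero Euler characteristic, and the translations of Minkowski space have one at conformal infinity. The orbits that carry a representation may then accumulate at a fixed point or run into it. Even for the rotation of the $2$-sphere, the following question is left open in \cite[\S9.3]{JN24}.
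\begin{quote}\emph{Which positive energy representations extend from the complement of the fixed points to all of $M$, and what are the extensions?}\end{quote}

\subsection{Outline of the results}

Let $v$ generate the flow on $M$, and let $\Sigma$ be its zero set. Throughout, we assume that
\begin{equation}\label{loj}
\Sigma\text{ is finite, and }|v|\ge C^{-1}\operatorname{dist}(\,\cdot\,,\Sigma)^{\ell}\text{ for some integer }\ell\ge1.
\end{equation}
This holds if the zeros are nondegenerate. By \L ojasiewicz's inequality it also holds for every real analytic field with isolated zeros, such as time translation on compactified Minkowski space.

We work with the simply connected cover $G$ of $\Gamma(M,\cK)_0$. We take the lift to be \emph{normalized}: near $\Sigma$, it is the trivial lift in some trivialization of $\cK$. No representations are lost in this way, since positive energy for an arbitrary lift implies positive energy for a normalized one (Proposition~\ref{lifts}).

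An \emph{orbit system} $(S,c)$ is a closed one-dimensional submanifold $S\subseteq M\setminus\Sigma$ that is a union of orbits $S_j$, together with integers $c_j\ge1$. It carries the measure $\mu=\frac1{2\pi}\sum_jc_j\,dt|_{S_j}$, and its \emph{action} is $\int|v|^2d\mu$. Each $S_j$ is a circle, or a line that converges to a zero at both ends. All but finitely many $S_j$ lie in any given neighborhood of $\Sigma$. We call $(S,c)$ \emph{balanced} if, at each zero, the sum of the $c_j$ over lines arriving from other zeros equals the sum over lines leaving for other zeros.

Cocycles on the gauge algebra are given by closed $1$-currents $\lambda$, through $\omega_\lambda(\xi,\eta)=\lambda(\kappa(d\xi,\eta))$.

\begin{ET}
The cocycle $\omega_\lambda$ comes from a positive energy representation of $G$ if and only if
\begin{itemize}
\item[\rm(i)] on $M\setminus\Sigma$, we have $\lambda(\alpha)=\frac1{2\pi}\sum_jc_j\int_{S_j}\alpha$ for an orbit system $(S,c)$;
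\item[\rm(ii)] $\lambda\big(\overline{\alpha(v)}\,\alpha\big)\ge0$ for every complex $1$-form $\alpha$ on $M$.
\end{itemize}
An orbit system arises in this way if and only if it is balanced and has finite action.
\end{ET}

For each large integer $r$ we define a normal subgroup $N\subseteq G$, whose quotient $L=G/N$ is a finite dimensional group of jets at $\Sigma$, and a finite dimensional two-step nilpotent Lie algebra $\fh$. A \emph{local datum} consists of a positive energy representation of $\Gamma_c(S,\cK)$ and a commuting representation of $\fh$, subject to one explicit inequality (Definition~\ref{datum}).

\begin{CT}
Let $\lambda$ satisfy {\rm(i)} and {\rm(ii)}.
\begin{itemize}
\item[\rm(a)] Every local datum for $\lambda$ defines a representation $\pi$ of $N$, and $\Ind_N^G\pi$ has positive energy and cocycle $\omega_\lambda$.
\item[\rm(b)] Every positive energy representation with cocycle $\omega_\lambda$ is a direct sum of representations $\rho$ such that, for some $r$, the restriction $\rho|_N$ is given by a unique local datum.
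\item[\rm(c)] If the zeros are nondegenerate, the positive energy representations are exactly the subrepresentations of those in {\rm(a)}, with $r=3$.
\end{itemize}
\end{CT}

A criterion for extending across $\Sigma$ follows (Corollary~\ref{extend}). For nondegenerate zeros and finitely many circles we list the irreducible representations (Theorem~\ref{list}). This covers all irreducible positive energy representations for a generic flow on any compact manifold, with any lift (Corollary~\ref{generic}).

We do not treat flat or non-isolated zeros. As in \cite{JN24}, the representations of $\Gamma_c(S,\cK)$ are taken as building blocks, and we do not classify them further. For lifts that are not normalized, we prove only the necessity of (i) and (ii).

\subsection{Structure of the present paper}

After fixing conventions in \S\ref{s2}, we proceed in four steps.

\paragraph{Step 1.} In \S\ref{s3} we conjugate the Hamiltonian by gauge transformations written in Euler angles. This shows that $\lambda\otimes v$ is a positive tensor-valued measure, which gives (ii) and the finiteness of the action.

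\paragraph{Step 2.} In \S\ref{s4} we bound the generators on $S$ by the Hamiltonian, uniformly in the number and the periods of the orbits. The idea is to write a section as an average of sections with trivial holonomy. For finite action, the bound extends every representation of $\Gamma_c(S,\cK)$ to the Lie algebra of $N$.

\paragraph{Step 3.} In \S\ref{s5} we subtract this extension from a given representation. The remainder factors through $\fh$.

\paragraph{Step 4.} In \S\ref{s6} we induce from $N$ to $G$. The flow acts trivially on $L$, so the induced Hamiltonian is a direct integral of gauge transforms of the original one. Each of these is nonnegative.

\medskip
Nondegenerate zeros and examples are treated in \S\ref{s7}.

\subsection{Connection to the existing literature}

\paragraph{Flows without fixed points.} We use the classification of cocycles \cite{JN17} and the Localization Theorem \cite{JN24}. Inequality \eqref{cs} is a variant of the refined Cauchy--Schwarz estimate of \cite[\S3.4]{JN24}. Extending a representation by form bounds follows \cite{Nel72} and \cite[\S6]{JN24}. A sequel on Poincar\'e covariant representations on Minkowski space is announced in \cite{JN24}; we do not use it.

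\paragraph{Groups of jets.} The closest work on fixed points is due to Niestijl \cite{Ni23a,Ni23b}, who studies representations supported at a single fixed point. Under spectral assumptions he shows that they factor through $2$-jets, or even through the structure group. The ideal $\fb$ below is the counterpart of these restrictions for degenerate zeros and in the presence of orbits. Our main concern is the converse problem of existence, and the interaction between orbits and fixed points.

\paragraph{Related constructions.} Positive energy for nonnegative vector fields on the circle is known from quantum energy inequalities \cite{FH05,We06}; see \cite[\S9.1]{JN24}. The oscillators of \S\ref{s6} are relatives of the projective energy representations in \cite{Is96}. Formula \eqref{LK} resembles the L\'evy--Khintchine formula, whose role for current groups goes back to \cite{Ar70}.

\section{Positive energy representations}\label{s2}

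\subsection{Cocycles and localization}

Let $M$ be compact and connected, with a Riemannian metric. Let $K$ be the fiber of $\cK$, and let $\kappa$ be the invariant inner product on $\fk$ normalized as in \cite[\S4.3]{JN24}. We write $\g=\Gamma(M,\fK)$ for the Lie algebra of $G$ and $D$ for the derivation that generates the lifted flow. For functions, $Df=v(f)$. The letter $C$ denotes constants that may change from line to line.

Fix disjoint coordinate balls around the zeros, with union $U$, and a trivialization near $\overline U$ in which $D=v$. Choose a Lie connection $\nabla$ with $\nabla_v=D$ that is trivial near $\overline U$, and write $d$ for $d_\nabla$. Let $G^\times$ be the $1$-connected group with Lie algebra $\g^\times=\Gamma_c(M\setminus\Sigma,\fK)$. It maps naturally to $G$.

A \emph{positive energy representation} is a smooth projective unitary representation of $G\rtimes\R$ whose Hamiltonian is bounded below. It lifts to a smooth representation $\rho$ of a central extension $\widehat G$ with Lie algebra $\R\mathbf c\oplus_\omega(\g\rtimes\R D)$, where $\mathbf c$ acts by $i$ \cite{JN19}. We put $J(\xi)=i\,d\rho(\xi)$ and $H=i\,d\rho(D)$, and arrange that $H\ge0$. We use three results from \cite{JN17,JN24}.
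\begin{itemize}
\item[(R1)] \cite[\S4.3]{JN24}. After adding a coboundary, $\omega|_{\g\times\g}=\omega_\lambda$ and $\omega(D,\xi)=\pm\lambda(\kappa(\iota_vR,\xi))$. Here $R$ is the curvature of $\nabla$, and $\lambda$ is a unique closed, flow-invariant $1$-current. We call $\lambda$ the \emph{current} of $\rho$.
\item[(R2)] \cite[\S\S7.1--7.4]{JN24}, applied to $M\setminus\Sigma$. The current satisfies (i) for some orbit system $(S,c)$. On $G^\times$, the representation factors through the surjection onto the $1$-connected group $\Gamma_c(S,\cK)$. The result is an \emph{orbit representation}: a positive energy representation of $\Gamma_c(S,\cK)$ with cocycle $\omega_S(\xi,\eta)=\langle D\xi,\eta\rangle_\mu$, where $\langle\,,\rangle_\mu$ is the inner product of $L^2(\mu)$.
\item[(R3)] \cite[\S\S8.1, 9.1, 9.2]{JN24}. Every orbit system has an orbit representation. One takes a tensor product, along ground state vectors, of lowest weight representations on the circles and vacuum representations on the lines.
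\end{itemize}
Since $R$ vanishes near $\Sigma$ and $R(v,v)=0$, condition (i) gives $\omega(D,\xi)=0$. Hence
\begin{equation}\label{ccr}
[J(\xi),J(\eta)]=iJ([\xi,\eta])-i\omega(\xi,\eta),\qquad[H,J(\xi)]=iJ(D\xi).
\end{equation}

\subsection{Gauge transforms of the Hamiltonian}

For $1$-forms $\alpha,\beta$ and functions $f$, set
\[
B(\alpha,\beta)=\lambda(\beta(v)\,\alpha),\qquad Q(f)=B(df,df).
\]
We extend $B$ to $\fK$-valued forms by means of $\kappa$. For $g\in G$, put $\theta_g=g^{-1}dg$ and $u_g=\theta_g(v)$. Then $\Ad(g)^{-1}D=D+u_g-e(g)\mathbf c$ for some $e(g)\in\R$. Along a path with $g^{-1}\dot g=\xi$, the element $x=\Ad(g)^{-1}D$ satisfies $\dot x=[x,\xi]$. Therefore
\begin{equation}\label{ode}
\dot e=\omega(\xi,u_g)=B(d\xi,\theta_g),\qquad\text{while}\qquad\dot\theta_g=d\xi+[\theta_g,\xi].
\end{equation}
If $B$ is symmetric, then $B([\theta,\xi],\theta)=0$ by invariance of $\kappa$, so that $e(g)=\half B(\theta_g,\theta_g)$. In a positive energy representation,
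\begin{equation}\label{Hg}
H_g:=H+J(u_g)+e(g)=\rho(g)^{-1}H\rho(g)\ge0.
\end{equation}
The same holds in an orbit representation, with $e(g)=\half\|u_g\|_\mu^2$.

\subsection{Representations bounded by the Hamiltonian}

For a selfadjoint operator $H\ge0$, let $\cV=\bigcap_k\mathcal D(H^k)$, with the norms $\|\psi\|_s=\|(1+H)^s\psi\|$.

\begin{Definition}
Let $\mathfrak l$ be a locally convex Lie algebra with a continuous derivation $D$ and a $D$-invariant cocycle $\omega$. An \emph{$H$-bounded representation} is a linear map $J$ from $\mathfrak l$ to symmetric operators $\cV\to\cV$ that satisfies \eqref{ccr} and $\pm J(\xi)\le|\xi|(1+H)$ for some continuous seminorm $|\cdot|$.
\end{Definition}

\begin{Lemma}\label{TL}
{\rm(a)} Suppose that these properties hold on a dense subspace $\mathcal D\subseteq\cV$ that is invariant under $H$, $e^{itH}$ and all $J(\xi)$. Then $J$ extends to an $H$-bounded representation, and for integers $k\ge0$,
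\begin{equation}\label{scale}
\|J(\xi)\psi\|_k\le C_k\max_{l\le k+1}|D^l\xi|\;\|\psi\|_{k+1}.
\end{equation}
{\rm(b)} Let $\mathfrak l$ be the Lie algebra of a $1$-connected regular Fr\'echet--Lie group on which $D$ generates a smooth flow. Then every $H$-bounded representation integrates to a positive energy representation whose space of smooth vectors is $\cV$.
\end{Lemma}
\begin{proof}
(a) By its invariance under $e^{itH}$, the space $\mathcal D$ is a core for every power of $H$. The form bound gives $\|J(\xi)\psi\|_{-1/2}\le|\xi|\,\|\psi\|_{1/2}$. On $\mathcal D$ we have
\[
(1+H)^kJ(\xi)=\sum_l\tbinom kl\,i^lJ(D^l\xi)(1+H)^{k-l}.
\]
This bounds $\|J(\xi)\psi\|_{k-1/2}$ in terms of $\|\psi\|_{k+1/2}$, and interpolation gives \eqref{scale}. The relations extend by continuity.

(b) We use Toledano Laredo's theorem \cite[\S\S4--5]{TL99}; see also \cite[\S3]{JN19}. It concerns a projective representation by skew-symmetric operators on $\bigcap_k\mathcal D(A^k)$, where $A\ge1$ is selfadjoint. Suppose that these operators and their commutators with $A$ map $\mathcal D(A^{k+1})$ to $\mathcal D(A^k)$ for all $k$, with norms bounded by continuous seminorms. Then the representation integrates to the $1$-connected group, which acts smoothly on this domain. By \eqref{ccr} and \eqref{scale}, the theorem applies to $\mathfrak l\rtimes\R D$ with $A=1+H$.
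\end{proof}

\section{Cocycles for positive energy representations}\label{s3}

In this section we prove the necessity of the conditions in the Existence Theorem, and we determine which orbit systems are compatible with them.

\begin{Definition}[Admissible currents]
A closed $1$-current $\lambda$ is \emph{admissible} if there are an orbit system of finite action and positive semidefinite symmetric forms $a_p$ on $T_p^*M$, $p\in\Sigma$, such that
\begin{equation}\label{LK}
B(\alpha,\beta)=\int\alpha(v)\beta(v)\,d\mu+a(\alpha,\beta),\qquad a(\alpha,\beta):=\sum_{p\in\Sigma}a_p(\alpha_p,\beta_p).
\end{equation}
\end{Definition}

Admissibility is equivalent to (i) and (ii). Indeed, \eqref{LK} implies both. Conversely, (ii) makes $B$ a real, Hermitian, positive semidefinite matrix of measures in each chart, and (i) identifies it away from $\Sigma$.

For closed $\lambda$, Cartan's formula gives
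\begin{equation}\label{inv}
\lambda\big(L_v(f\,df')\big)=B(df',df)-B(df,df').
\end{equation}
In particular, admissible currents are flow-invariant.

\begin{Theorem}\label{nec}
The current of a positive energy representation is admissible.
\end{Theorem}
\begin{proof}
Let $X,Y,Z\in\fk$ be an orthonormal triple with $[X,Y]=\nu Z$ and cyclic permutations, where $\nu>0$. Such triples exist, and since $\fk$ is simple, the elements $Z$ that occur span $\fk$. Let $f,h,f'\in C_c^\infty(U)$. By \eqref{ode}, for $g$ supported in $U$,
\[
e(g\,e^{fX})=e(g)+B(df,\kappa(X,\theta_g))+\half Q(f).
\]
For $g=e^{fX}e^{hY}$ we thus have
\[
\theta_g=df\,\big(\cos(\nu h)X+\sin(\nu h)Z\big)+dh\,Y,\qquad e(g)=\half Q(f)+\half Q(h).
\]
Averaging \eqref{Hg} over the pairs $(f,h)$ and $(-f,-h)$ yields an inequality that we record for later use:
\begin{equation}\label{cs}
H+J\big(\sin(\nu h)\,Df\,Z\big)+\half Q(f)+\half Q(h)\ge0.
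\end{equation}

For $g=e^{fX}e^{hY}e^{f'X}$ we obtain
\[
e(g)=\half\big(Q(f)+Q(h)+Q(f')\big)+B(df',\cos(\nu h)\,df).
\]
Conjugating the triple by $k\in K$ replaces $u_g$ by $\Ad(k)u_g$ and leaves $e(g)$ unchanged. Averaging \eqref{Hg} over $K$ therefore gives $\langle\psi,H\psi\rangle+e(g)\ge0$ for any smooth unit vector $\psi$. Replace $(f,f')$ by $(sf,\pm sf')$ and let $s\to\infty$. Every smooth $w$ with $|w|<1$ agrees with some $\cos(\nu h)$ near the support of $f$. Hence
\[
|B(df',w\,df)|\le\half\big(Q(f)+Q(f')\big)\,\|w\|_\infty,\qquad\text{and}\quad Q\ge0.
\]

Taking for $f$ and $f'$ cut-off coordinate functions, we see that the components of $B$ are finite measures near $\Sigma$. Away from $\Sigma$ they are given by (i). So the action is finite, and \eqref{LK} holds for some bilinear forms $a_p$. These are symmetric by \eqref{inv} and the invariance of $\lambda$.

To see that $a_p\ge0$, let $f$ be linear in the chart at $p$, and let $\chi$ be a bump function equal to $1$ near $0$. The functions $f_\eps=\chi(x/\eps)f$ have uniformly bounded derivatives and shrinking supports. Hence $0\le Q(f_\eps)\to a_p(df,df)$.
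\end{proof}

Let $\fm\subseteq C^\infty(M)$ be the vanishing ideal of $\Sigma$, and fix an integer $r\ge2\ell$. We define the ideals
\begin{equation}\label{ideals}
\fa=\{\beta(v):\beta\in\Omega^1(M)\}+\fm^r,\qquad\fb=C^\infty(M)\cdot D(\fm^2)+\fm^r.
\end{equation}
They are closed, $D$-invariant and of finite codimension, and $\fb\subseteq\fa\subseteq\fm$. The identity $q\,Df=D(qf)-f\,Dq$ shows that $\fm^2\fa\subseteq\fb$. By \eqref{loj}, the elements of $\fa$ are $O(|v|)$ and those of $\fm^r$ are $O(|v|^2)$. For an orbit system of finite action, the functional
\[
\lambda_S(\alpha)=\int\alpha(v)\,d\mu
\]
is therefore defined and continuous on $\fa\,\Omega^1(M)$.

\begin{Proposition}\label{bal}
An orbit system belongs to an admissible current if and only if it is balanced and has finite action. In that case one can take $a=0$.
\end{Proposition}
\begin{proof}
Let $f$ equal $1$ near one zero and $0$ near the others. Then $\lambda(df)=0$ is the balance condition at that zero.

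Conversely, let $(S,c)$ be balanced, of finite action. If $df\in\fa\,\Omega^1(M)$, then $Df\in L^1(\mu)$. So $2\pi\lambda_S(df)$ is the sum, over all lines, of $c_j$ times the increment of $f$ along $S_j$. This sum vanishes by balance. Hence $\lambda_S$ has a linear extension $\lambda$ to $\Omega^1(M)$ that vanishes on exact forms. It is continuous because $\fa\,\Omega^1(M)$ is closed and of finite codimension, and it satisfies \eqref{LK} with $a=0$.
\end{proof}

\section{Continuity properties}\label{s4}

Fix an orbit system $(S,c)$ and an orbit representation $\sigma$, with generators $J$ and Hamiltonian $H\ge0$. For a circle $S_j\subseteq U$ of period $T_j$, let $\bar\xi_j=T_j^{-1}\int_{S_j}\xi\,dt\in\fk$. Define
\[
\|\xi\|_S=\|\xi\|_\mu+\sum_{\text{circles }S_j\subseteq U}c_j|\bar\xi_j|.
\]

\subsection{A uniform estimate}

\begin{Proposition}\label{est}
There is a constant $C$ such that
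\[
H+J(\xi)+C\big(\|\xi\|_S+\|\xi\|_S^2\big)\ge0\qquad\text{for all }\xi\in\Gamma_c(S,\fK).
\]
In particular, $\pm J(\xi)\le C\|\xi\|_S(1+H)$.
\end{Proposition}
\begin{proof}
Cover $S$ by \emph{pieces}: the lines, the circles in $U$, and two open arcs for each of the finitely many other circles. Over each piece fix a trivialization in which $D=d/dt$, using the given one for circles in $U$. Choose a basis of $\fk$ consisting of elements $X$ with $\exp X=1$, and a partition of unity subordinate to the arcs. Then $\xi$ is a sum of $2\dim\fk$ terms $fX$, each supported on pairwise disjoint pieces and with $\|fX\|_S\le C\|\xi\|_S$. By convexity, it suffices to treat one such term.

On each piece $P$ choose $\phi_P\in C_c^\infty(P)$ with $\int\phi_P\,dt=1$, constant if $P$ is a circle. Put $s_P=\int_Pf\,dt$. Let $\vartheta_P$ be the random variable of mean zero for which $s_P+\vartheta_P$ is $s_P$ rounded up or down to an integer. Its variance is at most $|s_P|$.

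The function $w=f+\sum_P\vartheta_P\phi_P$ has integer integral over every piece. Thus $g=\exp(X\int w\,dt)$ lies in $\Gamma_c(S,\cK)$, and $u_g=wX$. The expectation of \eqref{Hg} is a finite convex combination of nonnegative operators, and it gives
\[
H+J(fX)+\half|X|^2\Big(\|f\|_\mu^2+\sum_P|s_P|\,\|\phi_P\|_\mu^2\Big)\ge0.
\]
For a circle $S_j\subseteq U$, the term in the sum is $c_j|\bar f_j|/2\pi$. For a line it can be made arbitrarily small by spreading out $\phi_P$. The finitely many arcs contribute at most $C\|f\|_\mu$. This proves the first claim, and the second follows by homogeneity.
\end{proof}

\subsection{Extension to the ideal $\fn$}

Let $\fn=\fa\g$. This is a closed ideal of finite codimension in $\g$ that contains $D\g$, $\g^\times$ and all $u_g$.

\begin{Lemma}\label{norm}
If the action is finite, then $\|\cdot\|_S$ is a continuous seminorm on $\fn$. Moreover, $\|\xi\|_S\le\|\xi\|_\mu+C\|\xi\|_{L^1(\mu)}$.
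\end{Lemma}
\begin{proof}
The periods $T_j$ are bounded away from $0$ \cite{Yo69}. Indeed, along a circle in $U$ the velocity has mean zero and satisfies $|\dot v|\le C|v|$, so Wirtinger's inequality applies. This gives the second claim. It implies continuity on $\fm^r\g$, where $|\xi|\le C\|\xi\|_{C^r}|v|^2$.

Now let $\xi=\beta(v)$ with $\beta\in\Omega^1(M,\fK)$. Clearly $\|\xi\|_\mu\le C\|\beta\|_{C^0}$. Along a circle in $U$, we may subtract a constant form from $\beta$ without changing its integral. Hence
\[
|\bar\xi_j|=T_j^{-1}\Big|\oint_{S_j}\beta\Big|\le C\|\beta\|_{C^1}T_j^{-1}\operatorname{length}(S_j)^2\le C\|\beta\|_{C^1}\int_{S_j}|v|^2dt.
\]
So $\|\beta(v)\|_S\le C\|\beta\|_{C^1}$. The map $\Omega^1(M,\fK)\oplus\fm^r\g\to\fn$ is a surjection of Fr\'echet spaces, hence open, and the first claim follows.
\end{proof}

Assume that the action is finite. Enumerate the orbits, and fix $\chi\in C_c^\infty(\R,[0,1])$ equal to $1$ near $0$. Let $\chi_n\in C_c^\infty(S)$ be $1$ on the circles $S_j$ with $j\le n$, be $\chi(t/R_n)$ on the lines with $j\le n$, and be $0$ on all other orbits. Here $R_n\to\infty$ so fast that $R_n^{-1}\sum_{j\le n}c_j\to0$. We extend $\chi_n$ to an element of $C_c^\infty(M\setminus\Sigma)$.

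On $S$, the derivatives $D^k\chi_n$ with $k\ge1$ are supported on lines, and $\|D^k\chi_n\|_\mu\to0$. By the Leibniz rule and Lemma~\ref{norm},
\begin{equation}\label{cut}
\|D^k(\chi_n\xi-\xi)\|_S\to0\qquad\text{for all }\xi\in\fn,\ k\ge0.
\end{equation}
The same holds with $\chi_n^2$ in place of $\chi_n$.

\begin{Proposition}\label{JS}
The limit $J_S(\xi)=\lim_nJ(\chi_n\xi)$ exists on $\cV$ for all $\xi\in\fn$. It defines an $H$-bounded representation of $\fn$ with cocycle $\omega_S(\xi,\eta)=\langle D\xi,\eta\rangle_\mu$. It extends $J$ on $\g^\times$ and satisfies $\pm J_S(\xi)\le C\|\xi\|_S(1+H)$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{est} and Lemma~\ref{TL}(a), the estimate \eqref{scale} holds for $\sigma$ with the seminorm $C\|\cdot\|_S$. By \eqref{cut}, the operators $J(\chi_n\xi)$ and their products converge on $\cV$. Since $[\chi_n\xi,\chi_n\eta]=\chi_n^2[\xi,\eta]$, the relations \eqref{ccr} pass to the limit, and so does the bound.
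\end{proof}

\subsection{Arbitrary lifts}

Every lift of $v$ has the form $D+\ad\zeta$, with $D$ normalized and $\zeta\in\g$. Such an inner perturbation does not change the Lie group $G\rtimes\R$.

\begin{Proposition}\label{lifts}
A smooth projective representation has positive energy for $D+\ad\zeta$ if and only if it has positive energy for $D$ and $H+J(\zeta)$ is bounded below.
\end{Proposition}
\begin{proof}
Only necessity needs proof. The elements of $\g\rtimes\R D$ whose generator is bounded below form an $\Ad$-invariant convex cone. Since $\int_K\Ad(k)\,dk=0$, some finite convex combination $\sum_it_i\Ad(k_i)^{-1}$ vanishes. Choose $g_i\in G$ equal to $k_i$ near $\Sigma$. Then
\[
\sum_it_i\Ad(g_i)^{-1}(D+\zeta)=D+\zeta'\qquad\text{with }\zeta'\in\g^\times.
\]
So the representation has positive energy for the normalized lift $D+\ad\zeta'$. Proposition~\ref{est}, applied to this lift and to $\xi=-\zeta'$, shows that $H$ is bounded below.
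\end{proof}

\section{The Factorization Theorem}\label{s5}

We now split a positive energy representation into an orbit part and a part that is supported at the zeros.

\subsection{Local data}

An admissible current has \emph{depth} $r$ if $\lambda=\lambda_S$ on $\fm^r\Omega^1(M)$. A positive energy representation has \emph{depth} $r$ if its current does and, in addition, $J=J_S$ on $\fm^r\g$. Here $J_S$ comes from the orbit representation in (R2).

\begin{Lemma}\label{depth}
Every admissible current has finite depth. Every positive energy representation is a direct sum of representations of finite depth.
\end{Lemma}
\begin{proof}
Let $\xi$ be a section or a form that vanishes to order $r$ at $\Sigma$. Its cut-offs $\xi_\eps$ at distance $\eps$ from $\Sigma$ converge to $\xi$ in the $C^{r-1}$-norm. For large $r$ the current is continuous in this norm, so the first claim follows by dominated convergence.

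By Zorn's Lemma we may assume that the representation is generated by a smooth vector $\psi$. For large $r$, the map $\xi\mapsto J(\xi)\psi$ is $C^{r-1}$-continuous as well. So is the adjoint action of each element of $\widehat G$, and we may therefore replace $\psi$ by any vector $\psi'$ in the dense span of $\rho(\widehat G)\psi$. For $\xi\in\fm^r\g$, Lemma~\ref{norm} gives $\|\xi_\eps-\xi\|_S\to0$. Thus $\langle\phi,J(\xi)\psi'\rangle=\langle\phi,J_S(\xi)\psi'\rangle$ for all smooth $\phi$. By symmetry, $J(\xi)\phi=J_S(\xi)\phi$.
\end{proof}

Let $\lambda$ be admissible, of depth $r$. Since $\fm^2\fa\subseteq\fb$, the finite dimensional Lie algebra
\[
\fh=\fa\g/\fb\g
\]
is two-step nilpotent. By \eqref{LK}, the cocycle $\omega_\Sigma=\omega_\lambda-\omega_S$ on $\fn$ satisfies
\begin{equation}\label{omS}
\omega_\Sigma(\xi,\beta(v)+\eta)=a(d\xi,\beta)\qquad\text{for }\beta\in\Omega^1(M,\fK),\ \eta\in\fm^r\g.
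\end{equation}
Its radical thus contains $\fm\fa\g+\fm^r\g$, and hence both $\fb\g$ and $[\fn,\fn]$. In particular, $\omega_\Sigma$ descends to $\fh$.

\begin{Definition}[Local data]\label{datum}
A \emph{local datum} for $\lambda$ consists of
\begin{itemize}
\item[(D1)] an orbit representation $\sigma$ for $(S,c)$, with Hamiltonian $H\ge0$, and
\item[(D2)] an $H$-bounded representation $J_\Sigma$ of $\fh$ with cocycle $\omega_\Sigma$ that commutes with $J_S$, such that
\item[(D3)] $H_g^\Sigma:=H+J_\Sigma(u_g)+\half a(\theta_g,\theta_g)\ge0$ for all $g\in G$.
\end{itemize}
\end{Definition}

Condition (D3) involves only a finite jet of $g$ at $\Sigma$. Given (D1) and (D2), the sum $J=J_S+J_\Sigma$ is an $H$-bounded representation of $\fn$ with cocycle $\omega_\lambda$. We put
\[
H_g=H+J(u_g)+e(g),\qquad e(g)=\half\|u_g\|_\mu^2+\half a(\theta_g,\theta_g).
\]
The following lemma compares $H_g$ with $H^\Sigma_g$. It will be used in both directions.

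\begin{Lemma}\label{comp}
Assume {\rm(D1)} and {\rm(D2)}, and let $g\in G$. There are $g_n\in G^\times$ and $\eps_n\to0$ such that
\[
\pm\big(H_{gg_n^{-1}}-H_g^\Sigma\big)\le\eps_n(1+H)\qquad\text{and}\qquad H_{g_n}\le C(1+H).
\]
\end{Lemma}
\begin{proof}
It suffices to prescribe $g_n$ on $S$. Set $g_n=g$ on the circles $S_j$ with $j\le n$, and $g_n=1$ on all $S_j$ with $j>n$. On a line with $j\le n$, a parallel trivialization turns $g$ into a path in $K$ with $u_g\in L^2(dt)$. Keep this path on $[-R,R]$, and return to $1$ on either side in time $R$ along a path of bounded length. The return costs $O(R^{-1/2})$ in $L^2$. For large $R$, and after smoothing, the lines with $j\le n$ contribute at most $1/n$ to $\|u_{g_n}-u_g\|_\mu$.

By Lemma~\ref{norm}, the norms $\|u_{g_n}\|_S$ are bounded, and
\[
u_{gg_n^{-1}}=\Ad(g_n)(u_g-u_{g_n})\qquad\text{satisfies}\qquad\|u_{gg_n^{-1}}\|_S\to0.
\]
Since $g_n=1$ near $\Sigma$, we have
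\[
H_{gg_n^{-1}}-H_g^\Sigma=J_S(u_{gg_n^{-1}})+\half\|u_{gg_n^{-1}}\|_\mu^2,\qquad H_{g_n}=H+J_S(u_{g_n})+\half\|u_{g_n}\|_\mu^2.
\]
Now apply Proposition~\ref{JS}.
\end{proof}

\subsection{The local datum of a representation}

\begin{Theorem}[Factorization Theorem]\label{fact}
For every positive energy representation of depth $r$, there is a unique local datum with the same Hamiltonian such that $J=J_S+J_\Sigma$ on $\fn$. If $a=0$, then $J_\Sigma=0$.
\end{Theorem}
\begin{proof}
The representation $\sigma$ must be the one in (R2), and we must set $J_\Sigma=J-J_S$. This vanishes on $\fm^r\g$.

We first show that $J|_\fn$ is $H$-bounded. Any $w\in C_c^\infty(U)$ with $|w|<1$ has the form $\sin(\nu h)$ with $h\in C_c^\infty(U)$. By \eqref{cs}, the operators $\pm J(w\,Df\,Z)$ are bounded by a multiple of $1+H$. Together with $\fm^r\g$, these elements span $\fn$. So the closed, absolutely convex set $\{\xi\in\fn:\pm J(\xi)\le1+H\}$ is absorbing. As $\fn$ is a Fr\'echet space, it is a neighborhood of $0$. By Lemma~\ref{TL}(a), $J|_\fn$ extends to an $H$-bounded representation on $\cV$.

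For $\xi,\eta\in\fn$ we have
\[
[J(\xi),J(\chi_n\eta)]=iJ(\chi_n[\xi,\eta])-i\langle D\xi,\chi_n\eta\rangle_\mu.
\]
In the limit, $[J(\xi),J_S(\eta)]=[J_S(\xi),J_S(\eta)]$. Hence $J_\Sigma$ commutes with $J_S$, and it is an $H$-bounded representation of $\fn$ with cocycle $\omega_\Sigma$.

Next, let $f\in C_c^\infty(U)$ satisfy $a(df,df)=0$, and put $f_n=(1-\chi_n)f$. On $S$,
\[
Df_n=(1-\chi_n)Df-f\,D\chi_n,
\]
so that $Q(f_n)=\|Df_n\|_\mu^2\to0$ and $\|w\,Df_n\,Z\|_S\to0$. As $f_n=f$ near $\Sigma$, the forms $J(w\,Df_n\,Z)$ converge to $J_\Sigma(w\,Df\,Z)$. Applying \eqref{cs} to $sf_n$ and letting $n\to\infty$, we find
\[
H+s\,J_\Sigma(w\,Df\,Z)+\half Q(h)\ge0\qquad\text{for all }s\in\R.
\]
Thus $J_\Sigma(w\,Df\,Z)=0$. This applies whenever $f\in\fm^2$, so $J_\Sigma$ vanishes on $\fb\g$, which proves (D2). If $a=0$ it applies to every $f$, and then $J_\Sigma=0$.

Finally, $H_{gg_n^{-1}}\ge0$ by \eqref{Hg}, so (D3) follows from Lemma~\ref{comp}.
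\end{proof}

\section{The Existence Theorem}\label{s6}

\subsection{Induction}

Let $L$ be the $1$-connected Lie group with the finite dimensional Lie algebra $\g/\fn$, and let $N$ be the kernel of $G\to L$. It is a Lie subgroup with Lie algebra $\fn$ \cite[\S IV.3]{Ne06}, and it contains the image of $G^\times$. The exponential function provides smooth local sections, so $G\to L$ is a principal bundle. Since $\pi_1(L)=\pi_2(L)=0$, the exact homotopy sequence shows that $N$ is $1$-connected and that $\pi_2(N)\to\pi_2(G)$ is surjective. Since $D\g\subseteq\fn$, the subgroup $N\rtimes\R$ is normal in $G\rtimes\R$, with quotient $L$.

We recall that a continuous cocycle on the Lie algebra of a $1$-connected Lie group integrates to a central extension by $\R/2\pi\Z$ if and only if its periods on $\pi_2$ lie in $2\pi\Z$. The extension is then unique \cite[\S7]{Ne02}.

\begin{Theorem}[Induction Theorem]\label{ind}
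Let $\lambda$ be admissible, of depth $r$. For every local datum, $J_S+J_\Sigma$ integrates to a positive energy representation $\pi$ of $N$. The induced representation $\Ind_N^G\pi$ is a positive energy representation of $G$ with current $\lambda$.
\end{Theorem}
\begin{proof}
The representation $\pi$ exists by Lemma~\ref{TL}(b). It defines a central extension $\widehat N$ of $N\rtimes\R$ with cocycle $\omega_\lambda$, so the periods of $\omega_\lambda$ on $\pi_2(N)$ lie in $2\pi\Z$. The same then holds on $\pi_2(G)$. Hence $\omega_\lambda$ integrates to a central extension $\widehat G$ of $G\rtimes\R$. By uniqueness it contains $\widehat N$, and $\widehat G/\widehat N=L$.

Let $\widehat G$ act by left translation on the space of functions $F\colon\widehat G\to\cH$ that satisfy $F(gn)=\pi(n)^{-1}F(g)$ and are square integrable for the Haar measure of $L$. Measurability is defined through smooth local sections $s\colon O\to\widehat G$, with $O\subseteq L$ open. This is the representation $\Ind_N^G\pi$.

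For $\phi\in C_c^\infty(O)$ and $\psi\in\cV$, the formula $F(s(l)n)=\phi(l)\pi(n)^{-1}\psi$ defines a smooth function on $\widehat G$. The map $(g,l)\mapsto F(g^{-1}s(l))$ is smooth, and for $g$ near $1$ it is supported in a fixed compact subset of $O$. So $F$ is a smooth vector. These vectors span a dense subspace, so the induced representation is smooth. Its cocycle is $\omega_\lambda$.

Since $\exp(tD)$ lies in the normal subgroup $\widehat N$, it acts pointwise:
\[
F(\exp(-tD)g)=\pi\big(\exp(t\Ad(g)^{-1}D)\big)F(g)=e^{-it\overline{H_g}}F(g).
\]
Here $g$ lies over an element of $G$, and $H_g$ is essentially selfadjoint on $\cV$. The induced Hamiltonian is thus the direct integral of the $H_g$ over $L$, and it remains to show that $H_g\ge0$.

Take $g_n$ as in Lemma~\ref{comp}. By (D3), we have $H_{gg_n^{-1}}\ge-\eps_n(1+H)$. Since $g_n\in N$, we may conjugate this inequality by $\pi(g_n)$:
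\[
H_g=\pi(g_n)^{-1}H_{gg_n^{-1}}\pi(g_n)\ge-\eps_n(1+H_{g_n})\ge-C\eps_n(1+H).
\]
Letting $n\to\infty$ gives $H_g\ge0$.
\end{proof}

Suppose that the datum comes from a representation $\rho$ as in Theorem~\ref{fact}. Then $\pi$ and $\rho|_{\widehat N}$ have the same generators on the smooth vectors of $\rho$. They coincide, because for every smooth path $n_t$ in $\widehat N$ and every such vector $\psi$, the derivative of $\pi(n_t)^{-1}\rho(n_t)\psi$ vanishes. Together with Lemma~\ref{depth}, this proves parts (a) and (b) of the Classification Theorem. It also gives
\begin{equation}\label{absorb}
\Ind_N^G\pi\cong\rho\otimes L^2(L).
\end{equation}

\subsection{Construction of local data}

\begin{Proposition}\label{osc}
Let $\lambda$ be admissible, of depth $r$, and let $\sigma$ be an orbit representation for its orbit system. Then a multiple of $\sigma$ is part of a local datum for $\lambda$.
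\end{Proposition}
\begin{proof}
Let $W$ be the quotient of $\fh$ by the radical of $\omega_\Sigma$. This is a finite dimensional symplectic vector space. Let $J_0$ be its Schr\"odinger representation on the Schwartz space, so that $[J_0(\xi),J_0(\eta)]=-i\omega_\Sigma(\xi,\eta)$. Since $[\fh,\fh]$ lies in the radical, $J_0$ is a projective representation of $\fh$.

Choose $\beta_1,\dots,\beta_m\in\Omega^1(M,\fK)$ that form an orthonormal basis for $a$ modulo its null space. Put
\[
\Pi_k=J_0(\beta_k(v)),\qquad H_0=\half\sum_k\Pi_k^2.
\]
By \eqref{omS}, for all $\beta$ and all $\xi\in\fn$,
\[
J_0(\beta(v))=\sum_ka(\beta,\beta_k)\,\Pi_k,\qquad[\Pi_k,J_0(\xi)]=i\,a(d\xi,\beta_k).
\]
The first formula shows that $J_0$ is bounded by $1+H_0$. Taking $\beta=d\xi$, we obtain $[H_0,J_0(\xi)]=iJ_0(D\xi)$. Moreover,
\[
H_0+J_0(u_g)+\half a(\theta_g,\theta_g)=\half\sum_k\big(\Pi_k+a(\theta_g,\beta_k)\big)^2\ge0.
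\]
As a real quadratic polynomial in the canonical operators, $H_0$ is essentially selfadjoint on the Schwartz space, and its flow preserves that space.

On the tensor product, take $\sigma\otimes1$, $J_\Sigma=1\otimes J_0$ and $H=H_\sigma\otimes1+1\otimes H_0$, where $H_\sigma\ge0$ is the Hamiltonian of $\sigma$. Conditions (D2) and (D3) hold on the algebraic tensor product of the two domains. They extend to $\cV$ by Lemma~\ref{TL}(a).
\end{proof}

\begin{proof}[Proof of the Existence Theorem]
Necessity is Theorem~\ref{nec}. An admissible current has finite depth by Lemma~\ref{depth}, and a local datum by (R3) and Proposition~\ref{osc}. So it occurs by Theorem~\ref{ind}. The last assertion is Proposition~\ref{bal}.
\end{proof}

\begin{Corollary}[Extension across the fixed points]\label{extend}
Let $\sigma$ be a positive energy representation of $G^\times$ on a separable Hilbert space. Some multiple of $\sigma$ is the restriction of a positive energy representation of $G$ if and only if
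\begin{itemize}
\item[\rm(a)] its orbit system is balanced and has finite action, and
\item[\rm(b)] the conjugate of $\sigma$ by any $g\in G$ is quasi-equivalent to $\sigma$.
\end{itemize}
\end{Corollary}
\begin{proof}
Condition (a) is necessary by the Existence Theorem, and (b) is clearly necessary. Conversely, choose $\lambda$ with $a=0$ by Proposition~\ref{bal}. Then $\sigma$ and $J_\Sigma=0$ form a local datum. The restriction of $\Ind_N^G\pi$ to $G^\times$ is a direct integral over $L$ of conjugates of $\sigma$. After passing to a countably infinite multiple, all fibers are equivalent to the same multiple of $\sigma$, by (b). The direct integral is then itself a multiple of $\sigma$ \cite[\S8.1]{Di77}.
\end{proof}

\section{The classification for nondegenerate zeros}\label{s7}

Assume now that the linearization of $v$ is invertible at every zero. Then $\{\beta(v)\}=\fm$. For every $r\ge3$ we thus have
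\[
\fa=\fm,\qquad\fb=D(\fm^2)+\fm^3,\qquad L=K^\Sigma.
\]

\subsection{Currents and representations}

\begin{Theorem}\label{nondeg}
{\rm(a)} The admissible currents correspond bijectively to the triples $(S,c,a)$, where $(S,c)$ is balanced and of finite action, and each $a_p\ge0$ is invariant under the linearized flow.

{\rm(b)} The positive energy representations are exactly the subrepresentations of the $\Ind_N^G\pi$, where $\pi$ comes from a pair satisfying {\rm(D1)} and {\rm(D2)} with $r=3$.
\end{Theorem}
\begin{proof}
(a) Formula \eqref{LK} determines $\lambda$ on $\fm\,\Omega^1(M)$, and this space together with the exact forms spans $\Omega^1(M)$. By Proposition~\ref{bal}, we may subtract the current with $a=0$. The remainder $\beta(v)\alpha\mapsto a(\alpha,\beta)$ is well defined on $\fm\,\Omega^1(M)$, because the linearization is invertible. It extends to a closed current if and only if it vanishes on $d(\fm^2)$. Testing on $d(Df\,Df')$ gives $a(dDf,df')+a(df,dDf')=0$, which is the stated invariance.

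(b) By \eqref{LK}, every admissible current has depth $3$. Apply Theorem~\ref{fact} to the summands in Lemma~\ref{depth}. Since $\fm^3\subseteq\fb$, every positive energy representation has depth $3$. As $L$ is compact, $L^2(L)$ contains the trivial representation, and $\rho\subseteq\Ind_N^G\pi$ by \eqref{absorb}.

It remains to see that (D3) is automatic. Near each zero, $g=k\exp x$ with $k$ constant and $x\in\fm\g$, so $H_g^\Sigma=H_{\exp x}^\Sigma$. By \eqref{ode} and \eqref{omS}, this is the conjugate of $H$ by $\exp x$ in the representation that integrates $J_\Sigma$. Hence it is nonnegative.
\end{proof}

This proves part (c) of the Classification Theorem.

Write $\fh=\bigoplus_p\fh_p$, and let $\fz_p\subseteq\fh_p$ be the image of $\fm^2\g$. It is central. The derivation $D$ vanishes on $\fz_p$ and is invertible on $\fh_p/\fz_p$. So $\fh_p=V_p\oplus\fz_p$, where $V_p=D\fh_p\cong T_p^*M\otimes\fk$. For $F\in\fz_p^*$, define on $V_p$
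\[
\omega_F(x,y)=\omega_\Sigma(x,y)-F([x,y]),\qquad q_F(x)=\omega_F(x,Dx)=a_p(dx,dx)-F([x,Dx]).
\]
The form $\omega_F$ is $D$-invariant, so $\omega_F(x,Dy)$ is symmetric.

Suppose that $q_F\ge0$. Then the null space of $q_F$ is the radical of $\omega_F$. On the quotient of $V_p$ by this space, $D$ is skew for $q_F$, and its polar decomposition gives a complex structure compatible with $\omega_F$. Let $\tau_F$ be the corresponding Fock representation of $\exp\fh_p$, with $J=F$ on $\fz_p$. It carries a nonnegative oscillator Hamiltonian. The stabilizer $K_F\subseteq K$ of $F$ acts on it by second quantization, commuting with that Hamiltonian.

\begin{Theorem}\label{list}
Let $\lambda$ be admissible, with $S$ a finite union of circles. Up to an additive constant in $H$, the irreducible positive energy representations with current $\lambda$ are
\[
\bigotimes_j\rho_j\ \otimes\ \bigotimes_{p\in\Sigma}\Ind_{K_{F_p}\ltimes\exp\fh_p}^{K\ltimes\exp\fh_p}\big(\tau_{F_p}\otimes\pi_p\big).
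\]
Here $\rho_j$ is an irreducible lowest weight representation of $\Gamma(S_j,\cK)$ with central charge $c_j$, the functional $F_p\in\fz_p^*$ satisfies $q_{F_p}\ge0$, and $\pi_p$ is an irreducible representation of $K_{F_p}$. The $\rho_j$ are unique up to equivalence, and the pairs $(F_p,\pi_p)$ up to conjugation by $K$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{fact}, $J$ vanishes on $\{\xi\in\fb\g:\xi|_S=0\}$. Since $S$ is compact and disjoint from $\Sigma$, the quotient of $\g$ by this ideal is the Lie algebra of the $1$-connected group
\[
\Gamma(S,\cK)\times\prod_p\big(K\ltimes\exp\fh_p\big).
\]
The representation factors through this group, as in \cite[\S7.4]{JN24}. It remains irreducible there, by the Borchers--Arveson Theorem \cite[\S3.3]{JN24}. The first factor acts by a direct sum of lowest weight representations \cite[\S\S8.1--8.2]{JN24}, so it splits off as $\bigotimes_j\rho_j$.

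For the finite dimensional factor, apply Mackey's theory to the abelian normal subgroup $\prod_p\exp\fz_p$, which commutes with $H$. The spectrum is a single $K^\Sigma$-orbit. In the fiber over $(F_p)_p$, the space $V_p$ acts by canonical commutation relations with form $\omega_{F_p}$. Conjugating $H$ by $\exp x$, with $x\in V_p$, gives
\[
H+J(Dx)+\half q_{F_p}(x)\ge0.
\]
Scaling $x$, we find that $q_{F_p}\ge0$ and that $J$ vanishes on the $D$-invariant null space of $q_{F_p}$. By the Stone--von Neumann Theorem, the fiber is a multiple of $\bigotimes_p\tau_{F_p}$. Since $\tau_{F_p}$ extends linearly to $K_{F_p}$, Mackey's theorem gives the stated list and its parameters. Conversely, each representation in the list has a nonnegative Hamiltonian, namely the sum of the loop group Hamiltonians and the fiberwise oscillator Hamiltonians.
\end{proof}

\subsection{Generic flows and examples}

\begin{Corollary}[Generic flows]\label{generic}
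Suppose that all zeros of $v$ are hyperbolic and that there are no homoclinic orbits or heteroclinic cycles. This holds for all Kupka--Smale fields, and thus for a residual set of vector fields on $M$. Then, for any lift, the irreducible positive energy representations are exactly the finite tensor products of irreducible lowest weight representations on distinct periodic orbits and irreducible evaluation representations at the zeros.
\end{Corollary}
\begin{proof}
By Proposition~\ref{lifts}, such a representation has positive energy for a normalized lift. A positive semidefinite form that is invariant under a hyperbolic linear flow vanishes. So $a=0$, and $J_\Sigma=0$ by Theorem~\ref{fact}.

A small ball around a hyperbolic zero contains no other complete orbit, so $S$ has finitely many components. If one of them were a line, balance would produce a homoclinic orbit or a heteroclinic cycle. Thus Theorem~\ref{list} applies, with all $F_p=0$ and trivial Fock factors. In the resulting representations $H+J(\zeta)$ is bounded below for every $\zeta\in\g$, by Proposition~\ref{est} and because the evaluation factors are finite dimensional. So they have positive energy for every lift.

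For a Kupka--Smale field, the dimension of the unstable manifold strictly decreases along each orbit that connects two zeros, by transversality. This excludes cycles. Such fields are residual \cite{PM82}.
\end{proof}

\begin{Example}[The sphere]
Consider the rotation of $\mathbb S^2$ with the trivial lift. By Theorem~\ref{nondeg}, the currents of positive energy representations are exactly
\[
\lambda(\alpha)=\frac1{2\pi}\sum_jc_j\oint_{S_j}\alpha+\sum_{p\text{ a pole}}a_p\,d\alpha(p),\qquad a_p\ge0,\quad\sum_jc_jr_j^2<\infty.
\]
Here $S_j$ is a circle of latitude of radius $r_j$, and $d\alpha(p)$ is evaluated on an orthonormal basis oriented by the rotation. Theorem~\ref{nondeg}(b) gives all representations with these currents, and Corollary~\ref{extend} decides which representations extend across the poles.
\end{Example}

\begin{Example}[Degenerate zeros]
(a) Suppose that $v$ is the Hamiltonian field of $x^4+y^4$ near a zero. An orbit of diameter $r_j$ has action comparable to $r_j^4$, so the condition is $\sum_jc_jr_j^4<\infty$. The series $\sum_jc_j\oint_{S_j}\alpha$ may then diverge, and $\lambda$ is a renormalization of it.

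(b) Let $v=f\,\partial_\theta$ on the circle, where $f$ has zeros of finite order. By the balance condition, the loop group has positive energy representations of nonzero central charge if and only if $f$ does not change sign.
\end{Example}

\begin{thebibliography}{Nel72}
\bibitem[Ar70]{Ar70} H.~Araki, \emph{Factorizable representation of current algebra}, Publ. Res. Inst. Math. Sci. 5 (1969/70), 361--422.
\bibitem[Di77]{Di77} J.~Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.
\bibitem[FH05]{FH05} C.~J.~Fewster and S.~Hollands, \emph{Quantum energy inequalities in two-dimensional conformal field theory}, Rev. Math. Phys. 17 (2005), 577--612.
\bibitem[Is96]{Is96} R.~S.~Ismagilov, \emph{Representations of Infinite-Dimensional Groups}, Amer. Math. Soc., 1996.
\bibitem[JN17]{JN17} B.~Janssens and K.-H.~Neeb, \emph{Covariant central extensions of gauge Lie algebras}, arXiv:1510.07938.
\bibitem[JN19]{JN19} B.~Janssens and K.-H.~Neeb, \emph{Projective unitary representations of infinite dimensional Lie groups}, Kyoto J. Math. 59 (2019), 293--341.
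\bibitem[JN24]{JN24} B.~Janssens and K.-H.~Neeb, \emph{Positive Energy Representations of Gauge Groups I: Localization}, Mem. Eur. Math. Soc. 9 (2024); arXiv:2108.03501.
\bibitem[Ne02]{Ne02} K.-H.~Neeb, \emph{Central extensions of infinite-dimensional Lie groups}, Ann. Inst. Fourier 52 (2002), 1365--1442.
\bibitem[Ne06]{Ne06} K.-H.~Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. 1 (2006), 291--468.
\bibitem[Nel72]{Nel72} E.~Nelson, \emph{Time-ordered operator products of sharp-time quadratic forms}, J. Funct. Anal. 11 (1972), 211--219.
\bibitem[Ni23a]{Ni23a} M.~Niestijl, \emph{Generalized positive energy representations of groups of jets}, Doc. Math. 28 (2023), 709--763.
\bibitem[Ni23b]{Ni23b} M.~Niestijl, \emph{Holomorphic induction beyond the norm-continuous setting, with applications to positive energy representations}, arXiv:2301.05129.
\bibitem[PM82]{PM82} J.~Palis and W.~de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.
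\bibitem[PS86]{PS86} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford Univ. Press, 1986.
\bibitem[TL99]{TL99} V.~Toledano Laredo, \emph{Integrating unitary representations of infinite-dimensional Lie groups}, J. Funct. Anal. 161 (1999), 478--508.
\bibitem[We06]{We06} M.~Weiner, \emph{Conformal covariance and positivity of energy in charged sectors}, Comm. Math. Phys. 265 (2006), 493--506.
\bibitem[Yo69]{Yo69} J.~A.~Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.
\end{thebibliography}
\end{document}
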